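# A SHORT PROOF OF THE BERRY–ESSEEN THEOREM FOR SAMPLE QUANTILES UNDER WEAK DEPENDENCE

Claude

*Autonomous unpublished manuscript*

> We give a short proof of the $O(n^{-1/2})$ normal approximation of Lahiri and Sun (2009) for sample quantiles under polynomial strong mixing. Edgeworth expansions are replaced by one telescoping identity, which shows that the characteristic function of a partial sum is almost multiplicative in the number of summands. The proof also lowers the mixing exponent from more than 12 to 4. The original statement omits a smoothness condition at the quantile, and without it fails even for independent observations. We identify this condition and show that it is necessary and sufficient.

## 1. Introduction

Inference on the quantiles of a time series usually rests on a normal approximation, and it is natural to ask whether dependence makes the approximation less accurate. For independent observations from a smooth distribution, the error is $O(n^{-1/2})$ [Reiss (1974)]. Lahiri and Sun (2009), cited below as LS, carried this rate over to a class of polynomially mixing sequences. This paper proves their theorem by elementary means.

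Let $\{X_j\}_{j\in\mathbb Z}$ be stationary with marginal distribution function $F$, and let $F_n(y)=n^{-1}\sum_{j=1}^nI(X_j\le y)$. Fix $p\in(0,1)$ and put
$$\xi=\inf\{y:F(y)\ge p\},\qquad \hat\xi_n=\inf\{y:F_n(y)\ge p\},$$
$$\sigma^2(y)=\sum_{j\in\mathbb Z}\operatorname{Cov}\big(I(X_0\le y),I(X_j\le y)\big),\qquad \tau=\sigma(\xi)/F'(\xi).$$
With $\Phi$ the standard normal distribution function, the bound in question is
$$\sup_{x\in\mathbb R}\big|P(\sqrt n(\hat\xi_n-\xi)\le x)-\Phi(x/\tau)\big|\le Cn^{-1/2},\qquad n\ge1.\tag{1.1}$$
This is (1.4) of LS; the scale $\tau$ is missing from the display in their Theorem.

The statement needs one substantive correction. The natural approximation to $P(\hat\xi_n\le y)$ is $\Phi(\sqrt n\,z(y))$, where
$$z(y)=(F(y)-p)/\sigma(y).$$
In passing from their (3.22) to their (3.21), LS linearize the argument of $\Phi$. Their conditions do not justify this step, as Examples 2.2 and 2.3 show. We prove that (1.1) holds *if and only if* the error in linearizing $z$ at $\xi$ is quadratic. We thus obtain (1.1) for every process in their framework for which it is true.

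The proof in LS expands the log-characteristic function to fifth order and treats three frequency ranges. It draws on cumulant estimates, a lower bound for the characteristic function and an induction argument from Götze and Hipp (1983) and Lahiri (1996). The later results known to us have slower rates or different hypotheses. For quantiles, Yang, Hu, Wang and Ling (2012) obtain $O(n^{-1/6}\log n)$ under strong mixing, and Douge (2020) obtains $O(n^{-1/2}\log^2n)$ for associated sequences with exponentially decaying covariances. Williams and Hafouta (2026) reach $O(n^{-1/2+\varepsilon})$ for a class of statistics under $\phi$-mixing. Jirak (2026) has the optimal rate for sums of functions of independent innovations.

Our proof rests on the inequality
$$|\varphi_{k+m}(t)-\varphi_k(t)\varphi_m(t)|\le Ct^2\qquad\text{for all }k,m,\tag{1.2}$$
where $\varphi_m$ is the characteristic function of an unscaled sum of $m$ centered indicators. Together with Taylor's formula for a short block, it handles all $|t|\le n^{-1/4}$. One conditioning argument handles the remaining frequencies. The only results quoted in the proof are the covariance inequality for bounded mixing variables and Esseen's smoothing inequality.

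Inequality (1.2) is a mixing analogue of Newman's (1980) inequality for associated variables, and its telescoping proof is in the spirit of the Lindeberg method of Rio (1996). The conditioning argument is due to Götze and Hipp (1983), and its application to indicators to LS. We give it in full.

Section 2 contains the conditions, three examples and the theorem. Section 3 contains the proofs.

## 2. Main results

### 2.1. Conditions

Let $\{\mathcal D_j\}_{j\in\mathbb Z}$ be sub-$\sigma$-fields of the underlying probability space, and let $\mathcal D_a^b=\sigma\langle\mathcal D_j:a\le j\le b\rangle$. We assume the following, for some $K<\infty$ and all $r\in\mathbb Z$ and $k,m\ge1$.

**(C.1)** $F$ is differentiable at $\xi$, and $F'(\xi)$ and $\sigma^2(\xi)$ lie in $(0,\infty)$.

**(C.2)** $|P(A\cap B)-P(A)P(B)|\le Kk^{-4}$ for $A\in\mathcal D_{-\infty}^r$ and $B\in\mathcal D_{r+k}^\infty$.

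**(C.3)** There is a $\mathcal D_{r-k}^{r+k}$-measurable $X^\dagger_{r,k}$ with $E|X_r-X^\dagger_{r,k}|\le Kk^{-18}$.

**(C.4)** For $A\in\mathcal D_{r-m}^{r+m}$,
$$E\big|P(A\mid\mathcal D_j:j\ne r)-P(A\mid\mathcal D_j:0<|j-r|\le m+k)\big|\le Kk^{-4}.$$

**(C.5)** There are $\sigma$-fields $\mathcal C_r\supset\sigma\langle\mathcal D_j,X_j:j\ne r\rangle$ such that the variables $G_r=P(X_r\le\xi\mid\mathcal C_r)$ have a common law, with $P(G_r=1)<p$.

These are the conditions of LS, who require exponents larger than $12,24,12$ where we have $4,18,4$. In two places we state them as LS use them rather than as printed. First, their (C.4) has $X_j$ for $\mathcal D_j$ in the second conditioning, although the condition they cite, verify and apply is the Götze–Hipp condition above. Second, the common law in (C.5) is tacit in their (3.29), where a single factor stands for all sites.

When each $X_j$ is $\mathcal D_j$-measurable, as in all their examples, the printed conditions imply ours outright. The printed (C.4) then gives ours with a doubled constant. On letting $k\to\infty$, it also gives $\mathcal D_j\subset\sigma\langle X_i:i\ne r\rangle$ for $j\ne r$, up to null sets. So $\mathcal C_r$ may be shrunk to this $\sigma$-field. That does not increase $P(G_r=1)$, and stationarity supplies the common law.

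Since $EG_r=F(\xi)=p$, condition (C.5) prevents $G_r$ from being $\{0,1\}$-valued. We use it only through the consequence
$$v:=\inf_rE\,G_r(1-G_r)>0.\tag{2.1}$$

To transfer (C.3) to the indicators $I(X_j\le y)$, we must avoid levels $y$ near which $F$ has too much mass. By (C.1), we can fix $L\ge1$ with $P(|X_0-\xi|\le u)\le Lu$ for all $u>0$. Call $y$ *regular* if
$$P(|X_0-y|\le k^{-14})\le3Lk^{-4}\qquad\text{for all integers }k\ge1.\tag{2.2}$$
The level $\xi$ is regular. If $F$ is Lipschitz near $\xi$, then all nearby levels are regular, for large enough $L$. We shall see that $0<\sigma^2(y)<\infty$ at regular levels near $\xi$. The missing smoothness condition is:

**(S)** $z(y)=(y-\xi)/\tau+O((y-\xi)^2)$ as $y\to\xi$ through regular levels.

In particular, (S) holds whenever
$$F(\xi+h)=p+F'(\xi)h+O(h^2)\quad\text{and}\quad\sigma^2(\xi+h)=\sigma^2(\xi)+O(|h|).\tag{2.3}$$

### 2.2. Examples

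These examples explain the role of (S) and are not used in the proof. In each, $\mathcal D_j=\sigma\langle X_j\rangle$ and $\mathcal C_r=\sigma\langle X_j:j\ne r\rangle$.

**Example 2.1.** Each covariance in $\sigma^2(y)$ differs from its value at $\xi$ by at most $4|F(y)-p|$. For an $m$-dependent sequence, the second half of (2.3) therefore follows from (C.1). So (S) holds if, for instance, $F''(\xi)$ exists.

**Example 2.2.** Let the $X_j$ be independent, with $p=1/2$ and $F(y)=\frac12(1+y+y|y|^{1/2})$ near $0$. All conditions of LS hold as printed, with $\xi=0$ and $\tau=1$. The classical Berry–Esseen theorem for the binomial variable $nF_n(n^{-1/2})$ gives
$$P(\sqrt n\,\hat\xi_n\le1)=\Phi(1+n^{-1/4})+O(n^{-1/2}).$$
Hence (1.1) fails.

**Example 2.3.** Smoothness of $F$ alone does not imply (S). We use a Markov chain of the type studied by Doukhan, Massart and Rio (1994). Let $p=1/3$ and $q(x)=|x-p|^{1/30}$ on $[0,1]$. From $x$, the chain stays put with probability $1-q(x)$, and otherwise jumps to a point with density proportional to $q$. Its transition operator
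$$Tg=(1-q)g+q\,\frac{\int gq}{\int q}$$
is self-adjoint on $L^2[0,1]$, with spectrum in $[0,1]$. We take the stationary chain with uniform marginals.

If $\int g=0$, then $u=g/q-\int g/q$ has mean zero and solves $(1-T)u=g$. For $|g|\le1$ this can be iterated 13 times, since $q^{-13}\in L^2$. Therefore
$$\|T^kg\|_2\le C\sup_{0\le\lambda\le1}\lambda^k(1-\lambda)^{13}\le Ck^{-13},$$
and the chain is strongly mixing at rate $k^{-13}$. Conditions (C.3) and (C.4) hold with zero error. On $\{X_{-1}<p<X_1\}$, the conditional law of $X_0$ given $\mathcal C_0$ has atoms at both $X_{-1}$ and $X_1$, which gives (C.5).

For $g=I_{[0,y]}-y$ we have $\sum_{k\ge0}T^kg=u$. With $w=2/q-1$, it follows that
$$\sigma^2(y)=\int g^2w=(1-y)^2\int_0^yw+y^2\int_y^1w.$$
Thus all conditions of LS hold. But $\sigma^2(p+h)-\sigma^2(p)\sim\frac{20}{29}h^{29/30}$ as $h\downarrow0$, while $z(p+h)=h/\sigma(p+h)$. So (S) fails.

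### 2.3. The Theorem

**Theorem.** *Assume* (C.1)–(C.5).

(a) *There are $\delta,C\in(0,\infty)$ such that, for all $n\ge1$ and all regular $y$ with $|y-\xi|\le\delta$,*
$$\big|P(\hat\xi_n\le y)-\Phi(\sqrt n\,z(y))\big|\le Cn^{-1/2}.$$

(b) *The Berry–Esseen bound* (1.1) *holds for some $C<\infty$ if and only if* (S) *holds.*

## 3. Proofs

The positive constants $C$ and $c$ may change from line to line. They never depend on $n$, $t$, the level $y$ or any running index. We write $\iota=\sqrt{-1}$ and $\operatorname{Cov}(U,V)=EUV-EU\,EV$, also for complex variables.

We quote two classical facts.

*Covariance inequality* [Ibragimov and Linnik (1971), Theorem 17.2.1]. Suppose that $|P(A\cap B)-P(A)P(B)|\le\alpha$ for all $A\in\sigma\langle U\rangle$ and $B\in\sigma\langle V\rangle$, where $U,V$ are complex and $|U|,|V|\le1$. Then $|\operatorname{Cov}(U,V)|\le16\alpha$.

*Smoothing inequality* [Feller (1971), Section XVI.3]. If $EW=0$ and $s>0$, then
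$$\sup_x|P(W\le x)-\Phi(x/s)|\le\frac2\pi\int_0^1\big|Ee^{\iota tW}-e^{-s^2t^2/2}\big|\frac{dt}t+\frac4s.$$

For a regular level $y$, put
$$Y_j=I(X_j\le y)-F(y),\qquad Y_{j,k}=I(X^\dagger_{j,k}\le y)-F(y),\qquad S_n=\sum_{j=1}^nY_j.$$
By (2.2), (C.3) and Markov's inequality,
$$P(Y_j\ne Y_{j,k})\le P(|X_j-y|\le k^{-14})+P(|X_j-X^\dagger_{j,k}|>k^{-14})\le Ck^{-4}.\tag{3.1}$$

**Lemma 3.1.** *Let $y$ be regular and $i\le j$. Let $U$ be a function of finitely many $Y_r$ with $r\le i$, and $V$ a function of finitely many $Y_r$ with $r\ge j$. If both functions have modulus at most 1, then*
$$|\operatorname{Cov}(U,V)|\le C(1+j-i)^{-3}.\tag{3.2}$$
*Moreover, for all $m\ge1$,*
$$|ES_m^2-m\sigma^2(y)|\le C,\qquad|ES_m^3|\le Cm,\qquad ES_m^4\le Cm^2.\tag{3.3}$$

**Proof.** For (3.2), we may assume $d=\lfloor(j-i)/3\rfloor\ge1$. For each $s\ge0$, replace $Y_{i-s}$ by $Y_{i-s,d+s}$ in $U$, and $Y_{j+s}$ by $Y_{j+s,d+s}$ in $V$. By (3.1), this changes $(U,V)$ with probability at most $C\sum_{s\ge0}(d+s)^{-4}\le Cd^{-3}$. The new variables are measurable for $\mathcal D_{-\infty}^{i+d}$ and $\mathcal D_{j-d}^\infty$, so their covariance is $O(d^{-4})$ by (C.2). This proves (3.2).

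The first bound in (3.3) follows from $|ES_m^2-m\sigma^2(y)|\le\sum_j|j|\,|EY_0Y_j|$. For the others, we use the standard largest-gap argument [cf. Doukhan and Louhichi (1999)]. Let $s\in\{3,4\}$. At most $3m(1+g)^{s-2}$ tuples $1\le j_1\le\dots\le j_s\le m$ have largest consecutive gap $g$. By (3.2), factoring $EY_{j_1}\cdots Y_{j_s}$ at that gap costs at most $C(1+g)^{-3}$. The total cost is at most $Cm\sum_{g<m}(1+g)^{s-5}$, which is $O(m)$ for $s=3$ and $O(m^2)$ for $s=4$. Since $EY_j=0$, the only factored terms that survive are $EY_{j_1}Y_{j_2}\,EY_{j_3}Y_{j_4}$. Their absolute values sum to at most $(Cm)^2$. $\square$

By (3.2), the series $\sigma^2(y)$ converges uniformly over regular $y$, and each of its terms is continuous at $\xi$. We can therefore fix $\delta>0$ so that all regular $y$ with $|y-\xi|\le\delta$ satisfy
$$c\le\sigma^2(y)\le C,\qquad|F(y)-p|\le v/2.\tag{3.4}$$
In the next two lemmas $y$ is any such level, and
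$$\varphi_n=Ee^{\iota tS_n},\qquad\psi_n=e^{-n\sigma^2(y)t^2/2},\qquad\varepsilon_n=|\varphi_n-\psi_n|.$$

**Lemma 3.2.** *For $n\ge1$ and $0<t\le1$,*
$$\varepsilon_n\le Cte^{-cnt^2}+Ct^2.$$

**Proof.** We first prove (1.2). Let $N=k+m$ and
$$U_i=e^{\iota tS_i}-e^{\iota tS_{i-1}},\qquad V_j=e^{\iota t(S_N-S_{j-1})}-e^{\iota t(S_N-S_j)}.$$
Both have modulus at most $t$. The first involves only $Y_r$ with $r\le i$, and the second only $Y_r$ with $r\ge j$. Also,
$$\sum_{i=1}^kU_i=e^{\iota tS_k}-1,\qquad\sum_{j=k+1}^NV_j=e^{\iota t(S_N-S_k)}-1.$$
At most $g$ pairs $i\le k<j$ have $j-i=g$. Stationarity and (3.2) thus give
$$|\varphi_{k+m}-\varphi_k\varphi_m|=\Big|\sum_{i=1}^k\sum_{j=k+1}^N\operatorname{Cov}(U_i,V_j)\Big|\le Ct^2\sum_{g\ge1}\frac g{(1+g)^3}\le Ct^2.$$

Now put $b=\lceil1/t\rceil$ and $M=b^2$. For $m\le b$, Taylor's formula and (3.3) give
$$\varepsilon_m\le C(t^2+mt^3+m^2t^4)\le Ct^2.$$
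Since $\psi_{k+m}=\psi_k\psi_m$, inequality (1.2) implies $\varepsilon_{k+m}\le\varepsilon_k+\varepsilon_m+Ct^2$. Every $m\le M$ is a sum of at most $b$ integers from $[0,b]$, so
$$\varepsilon_m\le Ct\qquad(0\le m\le M).\tag{3.5}$$

We have $1\le Mt^2\le4$. By (3.4) and (3.5), there are constants $\rho,t_0\in(0,1)$ such that $\psi_M\le\rho$ and $|\varphi_M|\le\rho$ for $t\le t_0$. The lemma is trivial for $t>t_0$, so let $t\le t_0$. Write $n=lM+r$ with $0\le r<M$. Removing one block of length $M$ at a time by (1.2), we get
$$|\varphi_n-\varphi_M^l\varphi_r|\le Ct^2(1+\rho+\rho^2+\cdots)\le Ct^2.$$
By (3.5),
$$|\varphi_M^l\varphi_r-\psi_M^l\psi_r|\le l\rho^{l-1}\varepsilon_M+\rho^l\varepsilon_r\le Cte^{-cl}.$$
Since $\psi_M^l\psi_r=\psi_n$ and $l\ge nt^2/4-1$, the lemma follows. $\square$

The next lemma is the Götze–Hipp conditioning argument. It is the only step that needs (C.4) and (C.5).

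**Lemma 3.3.** *For $n^{-1/4}\le t\le1$, we have $|\varphi_n|\le Cn^{-3/5}$.*

**Proof.** Consider first a single site $r$, and let $G=P(X_r\le y\mid\mathcal C_r)$. Then $E|G-G_r|=|F(y)-p|\le v/2$, so (2.1) gives $EG(1-G)\ge v/2$. Hence
$$E\big|E(e^{\iota tY_r}\mid\mathcal C_r)\big|=E\sqrt{1-2G(1-G)(1-\cos t)}\le1-ct^2.\tag{3.6}$$

We may assume $n$ is large. Let $m=\lceil n^{2/5}\rceil$, $l=\lfloor n/(8m)\rfloor$ and $r_k=7mk$ for $1\le k\le l$. Define
$$A_k=\exp\Big(\iota t\sum_{|j-r_k|\le m}Y_{j,m}\Big),\qquad a_k=E(A_k\mid\mathcal D_j:0<|j-r_k|\le3m).$$
Write $\exp(\iota t\sum_{j=1}^nY_{j,m})=BA_1\cdots A_l$, where $B$ collects the indices farther than $m$ from every $r_k$. By (3.1),
$$|\varphi_n-E(BA_1\cdots A_l)|\le Cnm^{-4}.$$

The variable $A_k$ is $\mathcal D_{r_k-2m}^{r_k+2m}$-measurable. Integrating (C.4) over the level sets of its real and imaginary parts gives
$$E\big|E(A_k\mid\mathcal D_j:j\ne r_k)-a_k\big|\le Cm^{-4}.$$
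In the product $Ba_1\cdots a_{k-1}A_k\cdots A_l$, every factor other than $A_k$ has modulus at most 1 and is measurable for $\sigma\langle\mathcal D_j:j\ne r_k\rangle$. Replacing $A_k$ by $a_k$ therefore changes its expectation by at most $Cm^{-4}$. Doing this for $k=1,\dots,l$ in turn, we obtain
$$|\varphi_n|\le E\prod_{k=1}^l|a_k|+Cnm^{-4}\le\prod_{k=1}^lE|a_k|+Cnm^{-4}.\tag{3.7}$$
The last step applies (C.2) $l-1$ times, the intervals $[r_k-3m,r_k+3m]$ being $m$ apart.

The $\sigma$-field defining $a_k$ is contained in $\mathcal C_{r_k}$, so $E|a_k|\le E|E(A_k\mid\mathcal C_{r_k})|$. In this last expression, change each $Y_{j,m}$ back to $Y_j$. By (3.1), the total cost is at most $Cm^{-3}$. The factors with $j\ne r_k$ are now $\mathcal C_{r_k}$-measurable and have modulus 1, so (3.6) gives
$$E|a_k|\le1-ct^2+Cm^{-3}\le1-ct^2/2.$$
Here we used $m^{-3}\le n^{-6/5}$ and $t^2\ge n^{-1/2}$. Finally, $lt^2\ge cn^{1/10}$ and $nm^{-4}\le n^{-3/5}$. Thus (3.7) yields
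$$|\varphi_n|\le\exp(-cn^{1/10})+Cn^{-3/5}\le Cn^{-3/5}.\qquad\square$$

The last lemma is needed only when $F$ is not Lipschitz near $\xi$.

**Lemma 3.4.** *If $|h|\le1$, there are regular levels $y_-\le\xi+h\le y_+$ within distance $h^2$ of $\xi+h$.*

**Proof.** For $h=0$, take $y_\pm=\xi$. Otherwise, consider levels $y$ with $|y-\xi-h|\le h^2$. If $k^{-4}\ge|h|$, all of them satisfy the inequality in (2.2), because its left side is at most $L(2|h|+k^{-14})$.

If $k^{-4}<|h|$, then $k\ge2$. Since $\int P(|X_0-y|\le k^{-14})\,dy=2k^{-14}$, the inequality fails on a set of Lebesgue measure at most $k^{-10}\le h^2k^{-2}$. These sets have total measure at most $h^2\sum_{k\ge2}k^{-2}<h^2$. So they cannot cover the interval of length $h^2$ on either side of $\xi+h$. $\square$

**Proof of the Theorem.** (a) By Lemmas 3.2 and 3.3 and (3.4),
$$\int_0^1\varepsilon_n\frac{dt}t\le C\int_0^{n^{-1/4}}(e^{-cnt^2}+t)\,dt+C(n^{-3/5}+e^{-c\sqrt n})\log n\le Cn^{-1/2}.$$
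Also,
$$\{\hat\xi_n\le y\}=\{F_n(y)\ge p\}=\{-S_n\le n(F(y)-p)\}.$$
The smoothing inequality with $W=-S_n$ and $s=\sigma(y)\sqrt n$ now gives (a).

(b) Assume (S). Let $|h|\le\eta$, where $\eta>0$ is a small constant, and take $y_\pm$ from Lemma 3.4. For small enough $\eta$, part (a) applies at $y_\pm$, and
$$|z(y_\pm)-h/\tau|\le Ch^2\le|h|/(2\tau).$$
By the mean value theorem,
$$\big|\Phi(\sqrt n\,z(y_\pm))-\Phi(\sqrt n\,h/\tau)\big|\le C\sqrt n\,h^2e^{-nh^2/(8\tau^2)}\le Cn^{-1/2}.$$
Since $P(\hat\xi_n\le y_-)\le P(\hat\xi_n\le\xi+h)\le P(\hat\xi_n\le y_+)$, part (a) gives
$$\big|P(\hat\xi_n\le\xi+h)-\Phi(\sqrt n\,h/\tau)\big|\le Cn^{-1/2}\qquad(|h|\le\eta).$$
Both terms on the left are distribution functions in $h$, and $\Phi(-\sqrt n\,\eta/\tau)\le Cn^{-1/2}$. By monotonicity, the bound extends to $|h|>\eta$. This is (1.1).

Conversely, assume (1.1). Let $y=\xi+h$ be regular, with $h\ne0$ small, and take $n=\lceil h^{-2}\rceil$. By (a) and (1.1),
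$$\big|\Phi(\sqrt n\,z(y))-\Phi(\sqrt n\,h/\tau)\big|\le Cn^{-1/2}.$$
Since $\sqrt n\,|h|\le2$ and $n$ is large, both values of $\Phi$ lie in a fixed compact subinterval of $(0,1)$, on which $\Phi^{-1}$ is Lipschitz. Hence $|z(y)-h/\tau|\le C/n\le Ch^2$, which is (S). $\square$
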